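\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Poincar\'e series of gradient flows]{Poincar\'e series of gradient flows and Novikov's conjecture for almost every analytic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Morse one-form on a closed manifold, we show that, for almost every real analytic metric, the number of gradient trajectories of action at most $R$ between two zeros of consecutive indices grows at most exponentially with $R$. This proves Novikov's exponential growth conjecture, in the unsigned form recorded by Arnold, when ``generic'' means with probability one among analytic metrics. For the same metrics, the unstable manifolds have at most exponential volume growth, as conjectured by Burghelea and Haller.
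\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq2$ and let $\omega$ be a \emph{Morse form} on $M$, that is, a closed one-form with nondegenerate zeros. A Riemannian metric $g$ determines the vector field $V=-\operatorname{grad}_g\omega$ and its flow $\varphi^t$. The index $\ind p$ of a zero $p$ is the dimension of its unstable manifold $W^u(p)$. The \emph{action} of a trajectory $\gamma$, or of an arc of trajectory, is $\mathcal A(\gamma):=-\int_\gamma\omega\geq0$.

Suppose that $\ind p=\ind q+1$. We write $\mathcal P_{p,q}$ for the set of trajectories from $p$ to $q$ and we set
$$\mathcal N_R(p,q):=\sharp\{\gamma\in\mathcal P_{p,q}:\mathcal A(\gamma)\leq R\}.$$
This number is finite under Smale's condition that all stable and unstable manifolds be transverse. Counting the trajectories with orientation signs $\epsilon(\gamma)=\pm1$, Novikov extended the Morse complex to this setting~\cite{No81}. The coefficients of his boundary operator give rise to the formal series
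\begin{equation}\label{e:series}
\zeta_{p,q}(s):=\sum_{\gamma\in\mathcal P_{p,q}}\epsilon(\gamma)e^{-s\mathcal A(\gamma)}.
\end{equation}
Novikov's \emph{exponential growth conjecture} predicts that they converge for $\operatorname{Re}(s)$ large. It appears in~\cite[p.~229]{No93} with an assumption of analyticity. Arnold recorded it in~\cite[p.~83]{Ar1} with an assumption of genericity and with a stronger conclusion: the unsigned count $\mathcal N_R(p,q)$ should grow at most exponentially. See~\cite{Pa3} for the history of these formulations.

The main results in the literature are due to Pajitnov. He proved that the incidence coefficients are rational for a $\mathcal C^0$-open and dense set of transverse gradients, and that Arnold's bound holds for a $\mathcal C^0$-dense set of gradients~\cite{Pa1,Pa2}. He also gave an example where the growth is exactly exponential~\cite[\S3]{Pa2}. These gradients are specially constructed, and we know of no published upper bound that holds for almost every metric.

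\subsection{Counting trajectories}

We take $M$ to be a real analytic submanifold of $\IR^N$ contained in $[-1,1]^N$, and $\omega$ to be analytic. Every Morse form is of this kind up to diffeomorphism (Remark~\ref{r:smooth}). The induced Euclidean metric identifies a covector $\xi$ with a tangent vector $\xi^\sharp\in\IR^N$. For $j=(\alpha,k,l)$ with $\alpha\in\mathbb N^N$ and $1\leq k\leq l\leq N$, set $|j|:=|\alpha|$ and
$$b_j(z)(\xi,\xi'):=z^\alpha\big(\xi^\sharp_k\xi'^\sharp_l+\xi^\sharp_l\xi'^\sharp_k\big),\qquad \xi,\xi'\in T_z^*M.$$
Fix \emph{any} analytic metric $g_0$ and weights $\varepsilon_j$ such that
$$C_0^{-1}\kappa_1^{|j|}\leq\varepsilon_j\leq C_0\kappa_2^{|j|}\qquad\text{for some } C_0>0,\ 0<\kappa_1\leq\kappa_2<1.$$
We define a metric $g_a$ through its dual:
\begin{equation}\label{e:brick}
g_a^*:=g_0^*+\sum_j a_j\varepsilon_jb_j,\qquad a=(a_j)\in\Omega:=\prod_j[-1,1].
\end{equation}
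The weights are assumed small enough for every $g_a^*$ to be positive definite. The series converges on a complex neighborhood of $M$, so $g_a$ is analytic. Let $\IP$ be the product of the uniform probability measures on $\Omega$.

\begin{theo}\label{t:count}
For $\IP$-almost every $a$, the gradient of $\omega$ for the metric $g_a$ satisfies Smale's condition, and there exists $C=C(a)$ such that, whenever $\ind p=\ind q+1$,
$$\boxed{\forall R\geq1,\qquad\mathcal N_R(p,q)\leq e^{CR}.}$$
In particular, the series~\eqref{e:series} converge absolutely for $\operatorname{Re}(s)>C$.
\end{theo}

There is no assumption on the dimension, on the cohomology class of $\omega$ or on the dynamics of $g_0$. The center $g_0$ being arbitrary, this is the notion of probability one known as prevalence~\cite{HSY,KH}, applied to analytic metrics.

\subsection{Volume of unstable manifolds}

For $z\in W^u(p)$, let $\mathcal A_p(z)$ be the action of the arc from $p$ to $z$. Burghelea and Haller conjectured that, under Smale's condition, the volume of the intrinsic ball of radius $r$ about $p$ in $W^u(p)$ grows at most exponentially with $r$~\cite{BH1}. This is the hypothesis under which they relate the series~\eqref{e:series} to the Witten Laplacian~\cite{BH1,BH2}. Such a ball lies in $\{\mathcal A_p\leq r\sup|\omega|\}$, so the next result gives their conjecture almost surely.

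\begin{theo}\label{t:volume}
For $\IP$-almost every $a$, there exists $C=C(a)$ such that, for every zero $p$,
$$\boxed{\forall R\geq1,\qquad\operatorname{vol}_{\ind p}\{z\in W^u(p):\mathcal A_p(z)\leq R\}\leq e^{CR}.}$$
In particular, the current $e^{-s\mathcal A_p}[W^u(p)]$ has finite mass for $\operatorname{Re}(s)>C$.
\end{theo}

\subsection{Perspectives and related results}

Our view of~\eqref{e:series} as a Poincar\'e series comes from Dang and Rivi\`ere~\cite{DR}. They view the arcs to be counted as intersection points between a fixed cycle and the flow-out of another one, so that the series becomes a pairing of currents. In this language,~\eqref{e:series} is the Poincar\'e series of the unstable sphere of $p$ and the stable sphere of $q$, and the current of Theorem~\ref{t:volume} is the weighted flow-out of the first sphere, completed by a disc. They obtain convergence from two facts~\cite[\S3.3, \S3.5]{DR}: the intersections are transverse, and the moving cycle splits into exponentially many dynamical pieces, each of which carries few intersection points. Our proof has a similar structure.

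In~\cite{DR} both facts come from the Anosov property. Here there is no hyperbolicity away from the zeros. Moreover, a trajectory can stay for a long time $\tau$ near a zero at a bounded cost in action, while the differential of the flow grows like $e^{C\tau}$. The proof rests on two estimates.
\begin{itemize}
\item Such a stay multiplies the number of pieces only by a \emph{power of $\tau$}, provided that the pieces are measured in a Gevrey norm.
\item Almost surely, long stays are so rare that the sum of $\log(2+\tau)$ over the intermediate stays of $\gamma\in\mathcal P_{p,q}$ is $O(\mathcal A(\gamma))$.
\end{itemize}

Several ingredients come from elsewhere. Cutting an iterated submanifold into pieces by semialgebraic geometry is the method of Yomdin and Gromov~\cite{Yo2,Gr}; see~\cite{BLY} for ultradifferentiable maps. We rely on its refinement by Binyamini and D.~Novikov~\cite{BN}. Counting orbits through algebraic approximation goes back to Artin and Mazur~\cite{AM}, and quantitative Kupka--Smale theorems to Yomdin~\cite{Yo1}. Measures such as $\IP$, and perturbations which vanish at the other points of an orbit, were used by Kaloshin and Hunt to obtain bounds of the form $\exp(Ck^{1+\delta})$ for points of period $k$~\cite{KH}.

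Arnold proved an exponential bound for the intersections of an iterated submanifold with almost every member of a rich family of submanifolds~\cite{Ar2}, and Kozlovskii showed that analyticity alone does not give such a bound~\cite{Ko}. Arnold's theorem does not apply to $\mathcal N_R$. The return map to a level set is singular, and the two spheres cannot be moved independently of it.

Our results have the following limits. They say nothing about the exceptional null set of metrics or about genericity in the sense of Baire, and the proof needs $g_0$ to be analytic. We do not use the spectral part of~\cite{DR}, and we do not claim any continuation of~\eqref{e:series} beyond its half-plane of convergence.

\subsection*{Organization of the article}

Section~\ref{s:lemma} proves a parametrization lemma for zero sets of Gevrey maps. Section~\ref{s:background} describes the flow near the zeros and turns trajectories into intersection points. Section~\ref{s:random} contains the probabilistic part of the argument. Theorems~\ref{t:count} and~\ref{t:volume} are proved in Sections~\ref{s:proof} and~\ref{s:volume}. Appendix~\ref{a:gevrey} collects the properties of Gevrey norms that we use.

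\subsection*{Conventions}

We write $\IT:=\IR/2\pi\mathbb Z$. From Section~\ref{s:background} on, $R$ and $T$ are integers $\geq1$. The constants $C$ may change from line to line, and they never depend on $R$, on $T$ or on the trajectory considered. In Sections~\ref{s:background} and~\ref{s:random} they do not depend on $a$ either.

\section{A fundamental parametrization lemma}\label{s:lemma}

For a smooth function $f$ and $r>0$, set
$$\|f\|'_r:=\sum_{\alpha\neq0}\frac{r^{|\alpha|}}{\alpha!\,(|\alpha|!)^2}\sup|\partial^\alpha f|,\qquad\|f\|_r:=\sup|f|+\|f\|_r'.$$
For a vector valued map we take the maximum over the components. Properties (G1)--(G4) of these norms are proved in Appendix~\ref{a:gevrey}. We shall use the semialgebraic case of the mild parametrization theorem.

\begin{theo}[{\cite[Th.~2]{BN}}]\label{t:BN}
Let $X\subset[-1,1]^\ell$ be a semialgebraic set of dimension at most $\mu$, defined by polynomials whose degrees add up to at most $\beta\geq2$. Then $X$ is covered by the images of at most $\beta^C$ smooth maps $f:(0,1)^\mu\to X$ such that
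$$|\partial^\alpha f|\leq\alpha!\,(\beta^C|\alpha|^2)^{|\alpha|}\quad\text{for all }\alpha\neq0.$$
The constant $C$ depends only on $\ell$.
\end{theo}

The next lemma passes from polynomials to Gevrey maps. Its maps take values in the exact zero set and lie in the same Gevrey class as the data, so that the lemma can be iterated.

\begin{lemm}\label{l:key}
Given $\mu\geq0$, $n\geq1$ and $B>0$, there exists $C$ with the following property. Let $G:\IT^\mu\times\IT^n\to\IR^n$ satisfy $\|G\|_1\leq B$, let $\partial_2G$ be its differential in the second variable, and let $h\geq0$. Then
$$Z_h:=\{G=0,\ \|(\partial_2G)^{-1}\|\leq e^h\}$$
is covered, modulo $2\pi$, by the images of at most $(2+h)^C$ maps $\phi:\IT^\mu\to\IR^{\mu+n}$ such that
$$\|\phi\|_1'\leq1\quad\text{and}\quad G\circ\phi=0.$$
\end{lemm}

\begin{proof}
Since $Z_h$ increases with $h$, we may suppose that $\delta:=e^{-h}$ is small. By (G4), there are a constant $r\in(0,1]$ and a trigonometric polynomial $P$ of degree at most $Ch^3$ such that
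\begin{equation}\label{e:approx}
\|\partial^\beta G\|_r\leq C,\qquad\|\partial^\beta(G-P)\|_r\leq\delta^5\qquad(|\beta|\leq2).
\end{equation}
Let $X$ be the set of triples $(\theta,\theta',A)$, where $A$ is an $n\times n$ matrix with entries in $[-1,1]$, such that
$$P(\theta,\theta')=0,\qquad A\,\partial_2P(\theta,\theta')=\tfrac\delta2\operatorname{Id}.$$
In terms of the sines and cosines of the angles, $X$ is a compact semialgebraic set whose degrees add up to at most $Ch^3$. Its dimension is at most $\mu$, because $\partial_2P$ is invertible on it.

Apply Theorem~\ref{t:BN} to $X$ and subdivide using (G3). On a small arc of the circle, the angle is an analytic function of its sine and cosine. By (G2), we thus cover $X$ by at most $h^C$ maps $(\phi_1,\phi_2,A):\IT^\mu\to X$, with $\phi_1$ and $\phi_2$ lifted to $\IR^\mu$ and $\IR^n$, such that $\|(\phi_1,\phi_2,A)\|_1'\leq r/2$.

We now correct each of these maps. On the ball $\|w\|_1\leq\delta^3$ of maps $w:\IT^\mu\to\IR^n$, define
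$$\mathcal F(w):=w-\tfrac2\delta A\,G(\phi_1,\phi_2+w).$$
As $P(\phi_1,\phi_2)=0$, properties (G1), (G2) and~\eqref{e:approx} give $\|\mathcal F(0)\|_1\leq C\delta^4$. With $w_t:=w'+t(w-w')$, we also have
$$\mathcal F(w)-\mathcal F(w')=\tfrac2\delta A\int_0^1\big[\partial_2P(\phi_1,\phi_2)-\partial_2G(\phi_1,\phi_2+w_t)\big]dt\;(w-w').$$
By Taylor's formula and the same estimates, the bracket has norm at most $C\delta^3$. Hence $\mathcal F$ is a $C\delta^2$-Lipschitz map of the ball into itself. Let $w$ be its fixed point. Since $A$ is invertible, $\phi:=(\phi_1,\phi_2+w)$ satisfies $G\circ\phi=0$, and $\|\phi\|'_1\leq1$.

It remains to check that these maps cover $Z_h$. Let $(\theta,\theta')\in Z_h$. By Newton's method, $P(\theta,\cdot)$ has a zero $\theta''$ within $C\delta^4$ of $\theta'$, at which $\|(\partial_2P)^{-1}\|\leq2/\delta$. So $(\theta,\theta'')$ is a value of one of the maps $(\phi_1,\phi_2)$. The corresponding value of $\phi_2+w$ is a zero of $G(\theta,\cdot)$ within $C\delta^3$ of $\theta'$. It equals $\theta'$, because $G(\theta,\cdot)$ is injective on the ball of radius $\delta/C$ about $\theta'$.
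\end{proof}

\section{Background on gradient flows}\label{s:background}

\subsection{The flow near the zeros}

The vector field $V=V_a$ depends affinely on $a$, and its zeros are those of $\omega$. Cutting finitely many factors of $\Omega$ into short intervals splits the family~\eqref{e:brick} into finitely many families of the same type and of arbitrarily small diameter. It suffices to treat each of them.

The linearization of a gradient at a zero is diagonalizable over $\IR$. After rescaling, and by compactness of $\Omega$, we may therefore suppose the following. Around each zero $c$ there are analytic coordinates $(u,v)\in\IR^{\ind c}\times\IR^{n-\ind c}$, independent of $a$, in which $V_a$ extends holomorphically to $\{|(u,v)|<10\}$ and
$$V_a=(Lu,-L'v)+E_a,\qquad E_a(0)=0,\qquad\|dE_a\|\leq\lambda/100.$$
Here $|(u,v)|:=\max(|u|,|v|)$, and $L,L'$ are diagonal matrices with entries at least $\lambda>0$. We may suppose that the charts are disjoint, and that all this still holds for $\sup_j|a_j|\leq2$. We write $U_c(r)$ for the real box $\{|(u,v)|\leq r\}$.

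The following lemma is classical; its first part is Shilnikov's boundary value problem~\cite{Sh}.

\begin{lemm}\label{l:local}
In the chart at $c$, the following holds.
\begin{enumerate}
\item For $\tau\geq0$, there are maps $I_\tau,O_\tau$, holomorphic on $\{|w|<7\}$, bounded by $8$ and real at real points, such that at real points
$$\varphi^\tau\circ I_\tau=O_\tau,\qquad\|(dI_\tau)^{-1}\|\leq Ce^{C\tau}.$$
Every arc of duration $\tau$ in $U_c(1)$ starts at $I_\tau(w)$ for some $w\in U_c(1)$.
\item The local unstable and stable manifolds are graphs $v=\sigma^u_c(u)$ and $u=\sigma_c^s(v)$ of analytic $\frac1{50}$-Lipschitz maps, defined on balls of radius $7$ and vanishing at $0$. They depend smoothly on $V$. At points of norm at most $3$, their first variation in the direction $\dot V$ is bounded by $C\sup_{U_c(4)}|\dot V|$.
\item If an arc of duration $\tau$ lies in $U_c(1)$, then $|u-\sigma_c^s(v)|\leq Ce^{-\lambda\tau/2}$ at its first point and $|v-\sigma^u_c(u)|\leq Ce^{-\lambda\tau/2}$ at its last point.
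\end{enumerate}
\end{lemm}

\begin{proof}
Write $E_a=(E^u,E^v)$ and $w=(w_u,w_v)$. The trajectories $z=(u,v)$ on $[0,\tau]$ with $u(\tau)=w_u$ and $v(0)=w_v$ are the solutions of
\begin{align*}
u(t)&=e^{(t-\tau)L}w_u-\int_t^\tau e^{(t-t')L}E^u(z(t'))dt',\\
v(t)&=e^{-tL'}w_v+\int_0^te^{(t'-t)L'}E^v(z(t'))dt'.
\end{align*}
For $|w|<7$, the right-hand side is a $\frac1{100}$-contraction of the ball of radius $8$ of continuous complex paths. It depends holomorphically on $w$ and $E_a$. Set $I_\tau(w):=z(0)$ and $O_\tau(w):=z(\tau)$. The map $z\mapsto(u(\varphi^\tau z),v(z))$ is a left inverse of $I_\tau$, which gives (1).

The same equations on a half-line give (2), the bound on the variation following by differentiation. For (3), compare the arc with the trajectory of the local stable manifold which has the same $v(0)$, using that the right-hand side also contracts the norm $\sup_te^{\lambda(\tau-t)/2}|z(t)|$. The other estimate follows by reversing time.
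\end{proof}

A \emph{visit} of a trajectory to $c$ is a maximal time interval, possibly infinite or reduced to a point, that it spends in $U_c(1)$. A visit can only end at a point where $|u|=1$. After that, $|v|$ stays at most $1$ while $|u|$ increases to $6$. Two distinct visits are therefore separated by an action at least $\rho_0>0$. Also, $|\omega|$ is bounded below outside the boxes $U_c(1)$. Consequently:
\begin{equation}\label{e:visits}
\begin{gathered}
\text{an arc of action at most $\rho$ meets at most $C(1+\rho)$ visits,}\\
\text{and it spends a time at most $C\rho$ outside of them.}
\end{gathered}
\end{equation}

\subsection{Trajectories as intersection points}

Let $p,q$ be two zeros, possibly equal, with $\ind p\geq1$. Let $\IS_p$ be the unit sphere of $\IR^{\ind p}$. For $x\in\IS_p$, set
$$\gamma_x(t):=\varphi^t(x,\sigma_p^u(x)).$$
Every nonconstant trajectory issued from $p$ is $\gamma_x$ for exactly one $x$, and $(-\infty,0]$ is a visit of $\gamma_x$ to $p$. The points $\gamma_x(0)$ form the unstable sphere $\Sigma_p^u$. The stable sphere $\Sigma_q^s$ is defined similarly.

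If $\ind p=\ind q+1$, then $\dim\Sigma_p^u+\dim\Sigma_q^s+1=n$, and each $\gamma\in\mathcal P_{p,q}$ corresponds to a point of $\varphi^{t}(\Sigma_p^u)\cap\Sigma_q^s$ for one time $t=t_\gamma$. This is the setting of~\cite[Lemma~2.1]{DR}, which gives, for $M$ oriented and under Smale's condition,
$$\sum_{\gamma\in\mathcal P_{p,q}}\epsilon(\gamma)\delta(t-t_\gamma)=\pm\int_M[\Sigma_q^s]\wedge\iota_V\varphi^{-t*}[\Sigma_p^u].$$
We have to count these intersection points without signs, so we describe them by equations. Set
$$X_{T,R}:=\{x\in\IS_p:\mathcal A(\gamma_x|_{[0,T]})\leq R\},\qquad Y_q(u,v):=u-\sigma^s_q(v),$$
and, when $\gamma_x(T)\in U_q(4)$,
$$\Phi_T(x)=\Phi_T(a,x):=Y_q(\gamma_x(T))\in\IR^{\ind q}.$$
By Gr\"onwall's lemma, the first and second derivatives of $\gamma_x(T)$, of $\Phi_T$ and of $\mathcal A(\gamma_x|_{[0,T]})$ with respect to $x$ and the $a_j$ are bounded by $e^{CT}$. We shall use these bounds freely.

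\begin{rema}\label{r:smooth}
Let $\omega$ be a smooth Morse form. Realize $M$ as an analytic submanifold of $\IR^N$ and write $\omega=\omega_h+dF$, with $\omega_h$ harmonic and hence analytic. Choose a polynomial $P$ which is $\mathcal C^2$-close to $F$ and has the same $2$-jets at the zeros of $\omega$, and set $f:=F-P$. The forms $\omega_t:=\omega-t\,df$, $0\leq t\leq1$, have the same nondegenerate zeros, and $f$ vanishes there. So there are smooth vector fields $X_t$ with $\omega_t(X_t)=f$. Their flow pulls the analytic form $\omega_1$ back to $\omega$.
\end{rema}

\section{Almost sure transversality}\label{s:random}

In this section $\ind p\geq1$ and $m:=\ind q\geq1$.

\subsection{Moving a single trajectory}

A perturbation of the metric acts on a trajectory at each of its returns, and these effects could cancel. The next lemma bounds the cancellation. The form $RT$ of the exponent, rather than $T^2$, will matter in Lemma~\ref{l:H}.

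\begin{lemm}\label{l:move}
Suppose that $x\in X_{T,R}$, $\gamma_x(T)\in U_q(3)$ and $|\Phi_T(a,x)|\leq1/2$. For every unit vector $\ell\in\IR^m$, there exists $j$ with
$$|j|\leq CRT\quad\text{and}\quad|\ell\cdot\partial_{a_j}\Phi_T(a,x)|\geq e^{-CRT}.$$
\end{lemm}

\begin{proof}
Write $\gamma=\gamma_x$. Consider the initial arc of $\gamma$ along which $|u|$ increases from $1$ to $6$. It avoids $U_q(3)$ if $q\neq p$, and $|Y_q|>1/2$ on it if $q=p$. It is thus completed before time $T$. Let $z_1=\gamma(t_1)$ be its point with $|u|=5$.

By Lemma~\ref{l:local}(2), a variation $\dot V$ of the vector field produces the variation
\begin{equation}\label{e:variation}
\ell\cdot\dot\Phi_T=\int_0^T\xi(t)\big(\dot V(\gamma(t))\big)dt+O\Big(e^{CT}\sup_{U_p(4)\cup U_q(4)}|\dot V|\Big),
\end{equation}
where the covector $\xi(t):=\ell\cdot dY_q\circ d\varphi^{T-t}$ satisfies $e^{-CT}\leq|\xi(t)|\leq e^{CT}$.

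For a symmetric $N\times N$ matrix $S$, let $W$ be the orthogonal projection of $S\omega^\sharp$ on $TM$. Since $|\omega(z_1)|\geq1/C$, we can choose $S$ of norm at most $C$ so that $\xi(t_1)(W(z_1))=|\xi(t_1)|$. Then, for a small constant $r$,
\begin{equation}\label{e:positive}
\xi(t)\big(W(\gamma(t))\big)\geq|\xi(t_1)|/2\qquad(|t-t_1|\leq r).
\end{equation}
For every polynomial $Q$ on $\IR^N$, the field $QW$ is a linear combination of the $\partial_{a_j}V_a$ with $|j|\leq\deg Q$. We now construct $Q$.

Let $\Delta$ be a small disc about $z_1$ in the hypersurface $\{|u|=5\}$, chosen together with $r$ so that $\mathcal B:=\varphi^{[-r,r]}(\Delta)$ is a flow box disjoint from all the $U_c(4)$. Take analytic coordinates on $\Delta$ centered at $z_1$ and extend them to a map $y:\mathcal B\to\IR^{n-1}$ which is constant along the flow. Using an analytic tubular neighborhood of $M$, we find $\rho>0$ such that $M\cap B(z_1,\rho)\subset\mathcal B$ and $y$ has a bounded holomorphic extension to the ball $B(z_1,4\rho)$ of $\IC^N$. By compactness, all sizes and bounds can be taken independent of $a$ and $x$.

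Each crossing of $\mathcal B$ has action at least $1/C$. So, apart from the first strand $\{y=0\}$, the arc $\gamma|_{[0,T]}$ meets $\mathcal B$ along strands $\{y=y^1\},\dots,\{y=y^k\}$ with $k\leq CR$. We claim that
\begin{equation}\label{e:separation}
|y^l|\geq e^{-CT}\qquad(1\leq l\leq k).
\end{equation}
Indeed, the $l$-th strand meets $\Delta$ at $\varphi^t(z_1)$ for some $t\in[r,T+r]$. Flowing backward during the time $t$, we get
$$\operatorname{dist}(z_1,\varphi^{-t}(z_1))\leq e^{CT}|y^l|.$$
The point $z_1$ lies on the local unstable manifold, along which $|u|$ decreases in the past. The left-hand side is therefore at least $1/C$, which proves the claim.

Consider the function
$$F(z):=\prod_{l=1}^k\sum_{b=1}^{n-1}\big(y_b(z)-y^l_b\big)^2.$$
It is holomorphic and bounded by $C^R$ on $B(z_1,4\rho)$, and it vanishes on the later strands. By~\eqref{e:separation}, it equals a constant at least $e^{-CRT}$ on the first strand. Let $F_D$ be its Taylor polynomial of degree $D$ at $z_1$. By Cauchy's inequalities, $|F-F_D|\leq C^R2^{-D}$ on $B(z_1,\rho)$, and $|F_D|\leq C^RC_1^D$ on $M$ for some constant $C_1$. Set
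$$\Pi(z):=\Big(1-\frac{|z-z_1|^2}{4N}\Big)^{\nu D},\qquad Q:=\Pi F_D.$$
We have $0\leq\Pi\leq1$ on $M$, and we fix the integer $\nu$, independent of $D$, so that $\Pi\leq(2C_1)^{-D}$ on $M\setminus B(z_1,\rho)$. Then
$$\big|Q-\mathbf 1_{B(z_1,\rho)}\Pi F\big|\leq C^R2^{-D}\quad\text{on }M.$$

Take $\dot V=QW$ in~\eqref{e:variation}. The term $\mathbf 1_{B(z_1,\rho)}\Pi F$ contributes only along the first strand. There the integrand is nonnegative by~\eqref{e:positive}, and $\Pi\geq1/2$ during a time at least $1/(CD)$. Hence, for some constant $C_2$,
$$\ell\cdot\dot\Phi_T\geq D^{-1}e^{-C_2RT}-e^{C_2RT}2^{-D}.$$
Taking for $D$ a large constant multiple of $RT$, we obtain $\ell\cdot\dot\Phi_T\geq e^{-CRT}$.

Finally, $Q$ has degree at most $CRT$, and the moduli of its coefficients add up to at most $e^{CRT}$. By the lower bound on $\varepsilon_j$, we have $QW=\sum_{|j|\leq CRT}\beta_j\partial_{a_j}V_a$ with $\sum|\beta_j|\leq e^{CRT}$. One of these indices $j$ has the required property.
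\end{proof}

\begin{lemm}\label{l:smallball}
For every $x\in\IS_p$ and every $0<\epsilon\leq1/2$,
$$\IP\big\{a:\ x\in X_{T,R},\ \gamma_x(T)\in U_q(3),\ |\Phi_T(a,x)|\leq\epsilon\big\}\leq e^{CRT}\epsilon^m.$$
\end{lemm}

\begin{proof}
Let $a$ belong to this event. Apply Lemma~\ref{l:move} $m$ times, each time with $\ell$ orthogonal to the vectors $\partial_{a_j}\Phi_T$ already found. This gives a set $J$ of $m$ indices, all with $|j|\leq CRT$, such that
\begin{equation}\label{e:minor}
|\det\partial_{a_J}\Phi_T(a,x)|\geq e^{-CRT}.
\end{equation}
There are at most $e^{CRT}$ possible sets $J$. Fix one, and freeze the variables outside $J$. Cut $[-1,1]^J$ into at most $e^{CRT}$ cubes, so small that $a_J\mapsto\Phi_T$ is defined and injective on every cube containing a point of the event where~\eqref{e:minor} holds. By change of variables, such points have measure at most $e^{CRT}\epsilon^m$ in each cube. Sum over the cubes and over $J$, and use Fubini's theorem.
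\end{proof}

\subsection{A quantitative Smale condition}

\begin{prop}\label{p:transversality}
For almost every $a$, Smale's condition holds, and there exists $K$ such that, for all $p,q,R,T$ and all $x\in X_{T,R}$ with $\gamma_x(T)\in U_q(2)$:
\begin{enumerate}
\item if $\ind p\leq\ind q$, then $|\Phi_T(x)|\geq e^{-KRT}$;
\item if $\ind p=\ind q+1$ and $\Phi_T(x)=0$, then $\|d\Phi_T(x)^{-1}\|\leq e^{KRT}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $p,q,R,T$, and let $\delta:=e^{-KRT}$ with $K$ large. Denote by $\Lambda_a(\epsilon)$ the measure in $\IS_p$ (the counting measure if $\ind p=1$) of
$$\{x\in X_{T,R+1}:\gamma_x(T)\in U_q(3),\ |\Phi_T(x)|\leq\epsilon\}.$$
By Lemma~\ref{l:smallball}, its expectation is at most $e^{CRT}\epsilon^m$ for $\epsilon\leq1/2$.

If (1) fails at $x$, then $|\Phi_T|\leq e^{CT}\delta$ on the ball of radius $\delta$ about $x$. Hence
$$\Lambda_a(e^{CT}\delta)\geq\delta^{\ind p-1}/C\geq\delta^{m-1}/C.$$
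If (2) fails at $x$, then $d\Phi_T(x)$ contracts some direction by a factor $\delta$. Take a box about $x$ with side $\delta$ in this direction and $\delta^2$ in the $m-1$ orthogonal ones. On this box $|\Phi_T|\leq e^{CT}\delta^2$, so
$$\Lambda_a(e^{CT}\delta^2)\geq\delta^{2m-1}/C.$$
By Markov's inequality, each failure has probability at most $e^{CRT}\delta=e^{(C-K)RT}$. The sum over $p,q,R,T$ tends to $0$ as $K\to\infty$. So, almost surely, some $K$ works.

Smale's condition holds if $d_x\Phi_T$ is onto at every zero of $\Phi_T$ with $\gamma_x(T)\in U_q(1)$, for all $p,q,T$. At such a zero, $\partial_{a_J}\Phi_T$ is invertible for some $J$ by~\eqref{e:minor}. Fix $J$ and the variables outside $J$, and apply the parametric transversality theorem on the open set where this minor is invertible. There are countably many choices of $p,q,T,J$, and we conclude by Fubini's theorem.
\end{proof}

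\section{Proof of Theorem~\ref{t:count}}\label{s:proof}

From now on, we fix $a$ satisfying Proposition~\ref{p:transversality}, and constants may depend on it.

\subsection{A priori bounds on the time spent near the zeros}

We call two distinct visits of a trajectory, first to $c$ and then to $c'$, an \emph{ascending pair} if $\ind c\leq\ind c'$. The arc joining them runs from the end of the first to the beginning of the second.

\begin{lemm}\label{l:pair}
If an ascending pair is joined by an arc of duration $t$ and action at most $\rho$, then its shorter visit lasts at most $C(1+\rho)(1+t)$.
\end{lemm}

\begin{proof}
Suppose that both visits last at least $h$, where $h$ is finite and larger than a large multiple of $1+t$. Let $(x,v)$ be the last point of the first visit, so that $|x|=1$, and let $T:=\lceil t\rceil$. By Lemma~\ref{l:local}(3), the trajectory $\gamma_x$ issued from $c$ stays within $e^{CT-\lambda h/2}$ of the given one on $[0,T]$. At time $T$, the given trajectory is in $U_{c'}(1)$, and it remains there for a time at least $h-1$. Using Lemma~\ref{l:local}(3) again, we get
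$$\gamma_x(T)\in U_{c'}(2),\qquad\mathcal A(\gamma_x|_{[0,T]})\leq\rho+C,\qquad|\Phi_T(x)|\leq e^{CT-\lambda h/2}.$$
Proposition~\ref{p:transversality}(1), applied to $(c,c')$, gives $\lambda h/2\leq CT+K(\rho+C)T$.
\end{proof}

The next step removes $t$ from this bound. Let $H(\rho)$ be the supremum of the duration of the shorter visit, over all ascending pairs joined by an arc of action at most $\rho$. We set $H(\rho)=0$ if there is no such pair, as is the case for $\rho<\rho_0$. The function $H$ is nondecreasing.

Among visits which last more than $H(\rho)$ and meet a common arc of action at most $\rho$, the indices strictly decrease. There are thus at most $n+1$ of them. Cutting an arc into subarcs of action at most $\rho$, we find that
\begin{equation}\label{e:sparse}
\begin{gathered}
\text{an arc of action at most $\rho'>0$ meets at most $(n+1)\lceil\rho'/\rho\rceil$}\\
\text{visits that last more than $H(\rho)$.}
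\end{gathered}
\end{equation}

\begin{lemm}\label{l:H}
For every $\rho>0$, one has $\log(2+H(\rho))\leq C\log^2(2+\rho)$.
\end{lemm}

\begin{proof}
Let $\Gamma:=C_3(1+\rho)^2$, with $C_3$ a large constant. We show that
\begin{equation}\label{e:doubling}
H(\rho)\leq\Gamma^{2n+3}h_0,\qquad\text{where }h_0:=1+H(\rho/2).
\end{equation}
The lemma follows by iterating this inequality until $\rho<\rho_0$.

Suppose that an ascending pair is joined by an arc of action at most $\rho$, and that both visits last more than $\Gamma^{2n+3}h_0$. By~\eqref{e:sparse}, at most $2n+2$ intermediate visits last more than $h_0$. So one of the $2n+3$ intervals $(\Gamma^kh_0,\Gamma^{k+1}h_0]$, $0\leq k\leq2n+2$, contains the duration of no intermediate visit. Call it $(h,\Gamma h]$.

List in chronological order the two given visits and the intermediate ones that last more than $\Gamma h$. The indices cannot decrease strictly along this list, so two consecutive terms form an ascending pair. Every visit between these two lasts at most $h$. By~\eqref{e:visits}, the arc joining them has duration at most $C(1+\rho)h$. Lemma~\ref{l:pair} then gives $\Gamma h\leq C(1+\rho)^2h$, which is false for $C_3$ large. This proves~\eqref{e:doubling}.
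\end{proof}

\begin{lemm}\label{l:product}
Let $x\in X_{T,R}$, and let $\tau_1,\tau_2,\dots$ be the lengths of the nonempty intersections of $(0,T]$ with the visits of $\gamma_x$. At most $n+1$ of them exceed $H(R)$, and these correspond to zeros of index smaller than $\ind p$. Moreover,
$$\boxed{\prod_l(2+\tau_l)\leq e^{CR}(2+T)^{n+1}.}$$
\end{lemm}

\begin{proof}
The first assertion follows from~\eqref{e:sparse} and from a comparison with the infinite visit $(-\infty,0]$ to $p$. These terms contribute at most $(2+T)^{n+1}$ to the product.

Each remaining $\tau_l$ is either at most $H(1)$, or lies in $(H(2^k),H(2^{k+1})]$ for some $k\geq0$ with $2^k<R$. There are at most $CR$ terms of the first kind by~\eqref{e:visits}, and at most $2(n+1)R2^{-k}$ for a given $k$ by~\eqref{e:sparse}. By Lemma~\ref{l:H}, the sum of $\log(2+\tau_l)$ over these terms is at most
$$CR+CR\sum_{k\geq0}2^{-k}(k+1)^2\leq CR.\qedhere$$
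\end{proof}

\subsection{Applying Lemma~\ref{l:key}}

Fix $p$ and let $\mu:=\ind p-1\geq0$. Choose $\eta\in(0,1]$ so small that a map $\chi:\IT^\mu\to M\subset\IR^N$ with $\|\chi\|_1'\leq\eta$ has its image in $U_c(2)$ as soon as this image meets $U_c(1)$. For an integer $t\geq0$, a \emph{$t$-piece} is a continuous map $\psi:\IT^\mu\to\IS_p$ whose endpoint map
$$\chi(\theta):=\gamma_{\psi(\theta)}(t)$$
is smooth and satisfies $\|\chi\|'_1\leq\eta$. These pieces are analogous to the Bowen balls of~\cite[\S3.5]{DR}. Since $\sigma_p^u$ is analytic, $\IS_p$ is covered by finitely many $0$-pieces.

\begin{lemm}\label{l:step}
Let $\psi$ be a $t$-piece.
\begin{enumerate}
\item Its image is covered by at most $C$ $(t+1)$-pieces.
\item Let $c$ be a zero and let $\tau\geq1$ be an integer. The points $x$ of its image such that $\gamma_x([t,t+\tau])\subset U_c(1)$ are covered by at most $(2+\tau)^C$ $(t+\tau)$-pieces.
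\end{enumerate}
The constant $C$ does not depend on $t$, $\tau$ or $\psi$.
\end{lemm}

\begin{proof}
The map $\varphi^1$ extends analytically to a neighborhood of $M$ in $\IR^N$. So $\|\varphi^1\circ\chi\|_1'\leq C$ by (G2), and (1) follows from (G3).

For (2), we may suppose that $\chi$ takes values in $U_c(2)$, and we read it in the chart at $c$. For $\theta'\in\IT^n$, set
$$w(\theta'):=w_0+n^{-1}(\cos\theta'_1,\dots,\cos\theta'_n).$$
We let $w_0$ range over a fixed finite subset of $U_c(1)$, chosen so that every point of $U_c(1)$ is of the form $w(\theta')$ with all $|\cos\theta_l'|\leq1/2$. Define
$$G(\theta,\theta'):=\chi(\theta)-I_\tau(w(\theta')).$$
The bounds on $I_\tau$ in Lemma~\ref{l:local}(1) do not depend on $\tau$, so $\|G\|_1\leq C$. By the same lemma, if $x=\psi(\theta)$ is one of the points to be covered, then for some $w_0$ and $\theta'$ we have
$$G(\theta,\theta')=0,\qquad\|\partial_2G(\theta,\theta')^{-1}\|\leq e^{C\tau}.$$
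Lemma~\ref{l:key} covers these pairs $(\theta,\theta')$ by at most $(2+\tau)^C$ maps $(\phi_1,\phi_2)$ with values in $\{G=0\}$. At time $t+\tau$, the endpoint map of $\psi\circ\phi_1$ is
$$\varphi^\tau\circ\chi\circ\phi_1=O_\tau\circ w\circ\phi_2.$$
By (G2), its norm $\|\cdot\|_1'$ is bounded independently of $\tau$. A last subdivision by (G3) gives $(t+\tau)$-pieces.
\end{proof}

\begin{prop}\label{p:cover}
The set $X_{T,R}$ is covered by at most $e^{CR}(2+T)^C$ $T$-pieces.
\end{prop}

\begin{proof}
Let $x\in X_{T,R}$. Cut $[0,T]$ into unit intervals, and merge those that lie in the same visit of $\gamma_x$. Each remaining unit interval either lies outside the visits or contains an endpoint of one of them. By~\eqref{e:visits}, we obtain at most $CR$ consecutive intervals. The \emph{itinerary} of $x$ records their integer lengths $k_l$ and, for those lying in a visit, the zero being visited. Its weight is $\mathbf w:=\prod_l(2+k_l)$. By Lemma~\ref{l:product},
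$$\mathbf w\leq\mathbf W:=e^{CR}(2+T)^{n+1}.$$
Since $\sum_k(2+k)^{-2}$ converges, the sum of $\mathbf w^{-2}$ over all itineraries with at most $CR$ intervals is at most $e^{CR}$. Hence at most $e^{CR}\mathbf W^2$ itineraries occur. Applying Lemma~\ref{l:step} to the successive intervals, we cover the points with a given itinerary by at most $C\mathbf W^C$ $T$-pieces.
\end{proof}

\subsection{End of the proof}

Let $\ind p=\ind q+1$. If $\ind p=1$, then $\mathcal N_R(p,q)\leq2$, so we suppose that $\ind q\geq1$. Let $\gamma_x\in\mathcal P_{p,q}$ have action at most $R$. It begins with an infinite visit to $p$ and ends with an infinite visit to $q$. Any other visit forms an ascending pair with one of these two, so it lasts at most $H(R)$. By~\eqref{e:visits}, the last visit begins before the time
$$T:=\lceil CR(1+H(R))\rceil,$$
and $T\leq e^{CR}$ by Lemma~\ref{l:H}. It is therefore enough to bound the cardinality of
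$$\mathcal Z:=\{x\in X_{T,R}:\gamma_x(T)\in U_q(1),\ \Phi_T(x)=0\}.$$

By Proposition~\ref{p:transversality}(2) and Taylor's formula, there are $\rho,\epsilon\geq e^{-CRT}$ with the following property. For each $x\in\mathcal Z$, the map $\Phi_T$ is defined on the closed ball of radius $\rho$ about $x$, it has no other zero there, and $|\Phi_T|>2\epsilon$ on the boundary. A connected subset of $\{|\Phi_T|\leq2\epsilon\}$ thus contains at most one point of $\mathcal Z$.

Let $\psi$ be a $T$-piece whose image meets $\mathcal Z$. Its endpoint map $\chi$ takes values in $U_q(2)$, and $\Phi_T\circ\psi=Y_q\circ\chi$ satisfies $\|\Phi_T\circ\psi\|_1\leq C$. By (G4), there is a trigonometric polynomial $P$ of degree at most $C(RT)^3$ with $|\Phi_T\circ\psi-P|\leq\epsilon$. The set $\{|P|\leq\epsilon\}$ contains $\psi^{-1}(\mathcal Z)$. By Theorem~\ref{t:BN}, it has at most $(2RT)^C$ connected components, and $\psi$ maps each of them to a connected subset of $\{|\Phi_T|\leq2\epsilon\}$. So the image of $\psi$ contains at most $(2RT)^C$ points of $\mathcal Z$. With Proposition~\ref{p:cover}, this gives
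$$\mathcal N_R(p,q)\leq e^{CR}(2+T)^C(2RT)^C\leq e^{CR},$$
and Theorem~\ref{t:count} is proved.

\section{Volume of the unstable manifolds}\label{s:volume}

We keep the same parameter $a$ and prove Theorem~\ref{t:volume}. We may suppose that $i:=\ind p\geq1$. Since $W^u(p)$ is injectively immersed, its volume is comparable to the Hausdorff measure $\mathcal H^i$ in $\IR^N$. Apart from a fixed compact disc, the set $\{\mathcal A_p\leq R\}$ lies in the union over $T\geq1$ of
$$Z_{T,R}:=\{\gamma_x(t):x\in X_{T,R},\ T\leq t\leq T+1\}.$$
By Proposition~\ref{p:cover}, $Z_{T,R}$ is covered by the images of at most $e^{CR}(2+T)^C$ maps
\begin{equation}\label{e:flowout}
F:[0,1]\times\IT^{i-1}\to\IR^N,\qquad F(t,\theta):=\varphi^t(\chi(\theta)),
\end{equation}
which are uniformly bounded in $\mathcal C^2$. The time $T$ is no longer bounded in terms of $R$, so we need some decay for large $T$.

\begin{lemm}\label{l:thin}
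There are $C_4,\beta>0$ such that, if $T\geq C_4R(1+H(R))$, then the projection of $Z_{T,R}$ on each coordinate $i$-plane has measure at most $Ce^{-\beta T}$.
\end{lemm}

\begin{proof}
Let $\Gamma\geq1$ be a large constant and let $x\in X_{T,R}$. List the lengths $\tau_l>H(R)$ of Lemma~\ref{l:product} in reverse chronological order as $h_1,\dots,h_k$, where $k\leq n+1$. The rest of $[0,T]$ has length at most $CR(1+H(R))$ by~\eqref{e:visits}. For $C_4$ large, this is at most
$$T':=\frac{T}{3(2\Gamma)^{n+1}}.$$
We cannot have $h_l\leq(2\Gamma)^lT'$ for every $l$, since the lengths would then add up to less than $T$. Take the least $l$ for which this fails, and set $h:=h_l$. Then $h\geq T'$, and the time between the end of this stay and $T$ is at most
$$T'\sum_{0\leq l'<l}(2\Gamma)^{l'}\leq2(2\Gamma)^{l-1}T'\leq h/\Gamma.$$

This stay takes place near a zero $c$ of index smaller than $i$. By Lemma~\ref{l:local}(3), it ends within $Ce^{-\lambda h/2}$ of the disc $D_c:=\{(u,\sigma_c^u(u)):|u|\leq1\}$. The sets $\varphi^t(D_c)$ increase with $t$. Put $h':=\lceil h\rceil$. If $\Gamma$ is large, then $\gamma_x([T,T+1])$ lies within $Ce^{-\lambda h'/4}$ of $\varphi^{1+h'/\Gamma}(D_c)$.

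The latter set is the image of a disc of dimension at most $i-1$ under a $Ce^{Ch'/\Gamma}$-Lipschitz map. Its $Ce^{-\lambda h'/4}$-neighborhood therefore projects to a set of measure at most
$$Ce^{Ch'/\Gamma}e^{-\lambda h'/4}\leq Ce^{-\lambda h'/8},$$
again for $\Gamma$ large. We conclude by summing over the zeros $c$ and the integers $h'\geq T'$.
\end{proof}

Let $T\geq C_4R(1+H(R))$, let $F$ be one of the maps~\eqref{e:flowout}, and let $\pi$ be the projection on a coordinate $i$-plane. Let $0<\vartheta\leq1$. Around a point where $|\operatorname{Jac}(\pi F)|\geq\vartheta$, the map $\pi F$ is injective on a ball of radius $\vartheta/C$. Each fiber of $\pi F$ thus contains at most $C\vartheta^{-i}$ such points. The area formula and Lemma~\ref{l:thin} give
$$\int_{F^{-1}(Z_{T,R})}|\operatorname{Jac}(\pi F)|\leq C\vartheta+C\vartheta^{-i}e^{-\beta T}.$$
We choose $\vartheta=e^{-\beta T/(i+1)}$ and sum over $\pi$ and $F$. This yields
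$$\mathcal H^i(Z_{T,R})\leq e^{CR}(2+T)^Ce^{-\beta T/(i+1)},$$
and the sum of these bounds over $T$ is at most $e^{CR}$.

For the remaining values of $T$, we simply use $\mathcal H^i(Z_{T,R})\leq e^{CR}(2+T)^C$. These values are at most $e^{CR}$ by Lemma~\ref{l:H}, so their total contribution is also at most $e^{CR}$. This proves Theorem~\ref{t:volume}.

\appendix

\section{A brief reminder on Gevrey norms}\label{a:gevrey}

The norms of Section~\ref{s:lemma} define the Gevrey class of order $3$. They are variants of those of Marco and Sauzin~\cite{MS}. We recall their properties with proofs.

\smallskip
\noindent\textbf{(G1) Product.} \emph{The functions on $\IT^\mu$ with $\|f\|_r<\infty$ form a Banach algebra.} This follows from the Leibniz rule and from $(k+l)!\geq k!\,l!$.

\smallskip
\noindent\textbf{(G2) Composition.} \emph{If $\phi$ takes values in the domain of $f$ and $\|\phi\|_1'\leq r$, then $\|f\circ\phi\|_1'\leq\|f\|_r'$.}

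To see this, set $\hat f(X):=\sum_{\alpha\neq0}\sup|\partial^\alpha f|\,X^{|\alpha|}/\alpha!$. By composition of Taylor series, $\widehat{f\circ\phi}$ is bounded coefficientwise by
$$\sum_{\beta\neq0}\frac{\sup|\partial^\beta f|}{\beta!}\prod_l\hat\phi_l(X)^{\beta_l}.$$
Now replace $X^k$ by $1/k!^2$, and use that $(k_1+\dots+k_b)!\geq b!\,k_1!\cdots k_b!$ when all $k_l\geq1$.

If $f$ has a bounded holomorphic extension to a complex neighborhood of fixed size of its domain, then Cauchy's inequalities bound $\|f\|_r$ for every $r$, in terms of $r$, this size and this bound.

\smallskip
\noindent\textbf{(G3) Subdivision.} \emph{Let $f$ be defined on $[0,1]^\mu$ or on $\IT^\mu$, with $\|f\|_r'\leq B$, where $r\leq1\leq B$. Let $0<\eta\leq1$. The domain of $f$ is covered by at most $C(B/r\eta)^\mu$ maps $\varrho$ defined on $\IT^\mu$ such that $\|f\circ\varrho\|_1'\leq\eta$.}

Indeed, cut the domain into cubes of side $2\epsilon\leq r\eta/B$, and parametrize the cube with center $x_0$ by $\varrho(\theta):=x_0+\epsilon(\cos\theta_1,\dots,\cos\theta_\mu)$. Then $\|\varrho\|_1'\leq2\epsilon$, and (G2) gives
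$$\|f\circ\varrho\|_1'\leq\|f\|'_{2\epsilon}\leq(2\epsilon/r)\|f\|_r'\leq\eta.$$
This applies to the maps of Theorem~\ref{t:BN}. They extend smoothly to $[0,1]^\mu$ and, since $k^k\leq e^kk!$, they satisfy $\|f\|_r'\leq2^\mu$ for $r=(2e^2\beta^C)^{-1}$.

\smallskip
\noindent\textbf{(G4) Approximation.} \emph{There are $r,c,C>0$, depending only on $d$, with the following property. If $f$ is defined on $\IT^d$ and $P_D$ is its Fourier sum of degree $D$, then, for $|\beta|\leq2$,}
$$\|\partial^\beta f\|_r\leq C\|f\|_1,\qquad\|\partial^\beta(f-P_D)\|_r\leq Ce^{-cD^{1/3}}\|f\|_1.$$
Write $|k|:=\sum_l|k_l|$ for $k\in\mathbb Z^d$. Integration by parts shows that the Fourier coefficients satisfy $|k_l|^b|f_k|\leq b!^3\|f\|_1$ for all $l$ and $b$. Optimizing in $b$ gives $|f_k|\leq Ce^{-3c|k|^{1/3}}\|f\|_1$ for some $c>0$. On the other hand,
$$\|e^{\sqrt{-1}\,k\cdot\theta}\|_r=\sum_{b\geq0}\frac{(r|k|)^b}{b!^3}\leq e^{3(r|k|)^{1/3}}.$$
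It remains to choose $r$ with $3r^{1/3}\leq c$ and to sum over $k$.

\end{document}
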